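\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
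\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bu}{\bullet}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\DHm}{DH}

\begin{document}

\title{The finite degree formula for arbitrary finite morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon (x\in X)\to (y\in Y)$ be any finite surjective morphism of normal complex singularities, and let $K_X+\Delta_X=f^*(K_Y+\Delta_Y)$. The $\RR$-divisors $\Delta_X$ and $\Delta_Y$ need not be effective, and neither side need be klt. We attach a normalized volume to each submodule $I$ of finite colength in the multiplier ideal and prove
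\[\hvol(x,X,\Delta_X;f^!I)=\deg(f)\cdot\hvol(y,Y,\Delta_Y;I).\]
The case of klt pairs and $I=\fm_y$ is the recent theorem of Z.~Liu. Our proof is purely algebraic and works for excellent $\QQ$-schemes with dualizing complexes. We also prove the finite degree formula for weighted volumes of log Fano fibrations.
\end{abstract}

\maketitle

\section{Introduction}

The local theory of K-stability is built on the normalized volume $\hvol(x,X,\Delta)$, a positive number that Li \cite{Li18} attached to a klt singularity $x\in(X,\Delta)$; see \cite{LLX20,Zhu23,XZ26} for surveys. Among its most useful properties is the \emph{finite degree formula}
\begin{equation}\label{eq:classical}
\hvol(x,X,\Delta_X)=\deg(f)\cdot\hvol(y,Y,\Delta_Y),
\end{equation}
where $f$ is a finite surjective morphism of klt singularities with $K_X+\Delta_X=f^*(K_Y+\Delta_Y)$. Xu and Zhuang \cite{XZ21} established it for Galois morphisms. Z.~Liu \cite{Liu26} recently removed the Galois hypothesis, for singularities of complex varieties with rational boundaries. That proof combines stable degenerations with a theorem of Y.~Liu and Zhu \cite{LZ22} which rests on K\"ahler--Einstein metrics, and it leaves open the problem of finding an algebraic proof.

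Formula \eqref{eq:classical} applies to rather few finite morphisms, because the divisor $\Delta_X=f^*\Delta_Y-\Ram_f$ has to be effective. If $\Delta_Y=0$, for instance, then $f$ must be \'etale in codimension one. This hypothesis cannot simply be dropped. For a line $H$ through the origin, the sub-klt singularity $0\in(\bA^2,-H)$ is a crepant cover of $0\in\bA^2$ of every degree $k\geq2$ (Example~\ref{ex:no-go}). So no extension of $\hvol$ to an invariant of sub-klt singularities satisfies \eqref{eq:classical}.

We show that the formula holds for \emph{all} finite morphisms once one more datum is recorded. Let $x\in X$ be a normal singularity of dimension $n$, and let $\Delta$ be any $\RR$-divisor with $K_X+\Delta$ $\RR$-Cartier. For a submodule $I$ of finite colength in the (fractional) multiplier ideal $\cJ(X,\Delta)$, put
\[\hvol(x,X,\Delta;I)\coloneqq\inf\{c^n e(\fa)\mid \cJ(X,\Delta,\fa^c)\subset I\},\]
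where $c\geq 0$, the ideal $\fa$ has finite colength, and $e(\fa)$ is its multiplicity. For a klt pair and $I=\fm_x$, this is Li's invariant. Such submodules can be pulled back along a finite morphism by means of the field trace:
\[f^!I\coloneqq\{s\in\cJ(X,\Delta_X)\mid \Tr_f(s\cdot\cO(X))\subset I\}.\]

By a \emph{normal singularity} we mean the spectrum of an excellent normal local $\QQ$-algebra of positive dimension that has a dualizing complex. Thus non-closed points, formal germs and analytic germs are allowed.

\begin{theorem}\label{thm:main}
Let $y\in Y$ be a normal singularity and let $f\colon X\to Y$ be a finite surjective morphism from a normal integral scheme. Let $\Delta_Y$ be any $\RR$-divisor such that $K_Y+\Delta_Y$ is $\RR$-Cartier, and write $K_X+\Delta_X=f^*(K_Y+\Delta_Y)$. Then for every submodule $I\subset\cJ(Y,\Delta_Y)$ of finite colength,
\[\sum_{x\in f^{-1}(y)}[\kappa(x):\kappa(y)]\cdot\hvol(x,X,\Delta_X;f^!I)=\deg(f)\cdot\hvol(y,Y,\Delta_Y;I).\]
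\end{theorem}

Moreover, minimizers on the two sides are unique up to equivalence and correspond under pull-back (Proposition~\ref{prop:minimizer}). We do not address their existence for general $I$.

Over a klt base, the theorem computes Li's invariant on any finite cover, however singular or ramified.

\begin{corollary}\label{cor:klt}
In Theorem~\ref{thm:main}, assume that $(Y,\Delta_Y)$ is klt of dimension $n$.
\begin{enumerate}[(a)]
\item With $\fb\subset\cO(X)$ running over ideals of finite colength, and lengths taken over $\cO(Y)$,
\[\inf\{c^ne(\fb)\mid \Tr_f\cJ(X,\Delta_X,\fb^c)\neq\cO(Y)\}=\deg(f)\cdot\hvol(y,Y,\Delta_Y).\]
\item If $f$ is flat and $\Ram_f$ is Cartier, then the condition on $\fb^c$ in \textup{(a)} is equivalent to $\cJ(X,f^*\Delta_Y,\fb^c)\subset\fm_y\cO(X)$.
\item If $\Delta_X\geq0$, then
\[\sum_{x\in f^{-1}(y)}[\kappa(x):\kappa(y)]\cdot\hvol(x,X,\Delta_X)=\deg(f)\cdot\hvol(y,Y,\Delta_Y).\]
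\end{enumerate}
\end{corollary}

Part (c) contains \cite[Theorem~1.1 and Corollary~1.2]{Liu26}, and supplies the algebraic proof asked for in \cite{LLX20,Zhu23,XZ26,Liu26}. The geometric inputs are resolution of singularities and relative Kawamata--Viehweg vanishing. We use neither stable degenerations nor the minimal model program.

We also extend \eqref{eq:classical} to the weighted volume $\WW$ of a log Fano fibration germ, which was introduced by Sun and Zhang \cite{SZ24} and studied for pairs in \cite{HMQWZ26}. The definitions are recalled in Section~\ref{sec:fibration}.

\begin{theorem}\label{thm:fibration}
Let $(X,\Delta_X)$ and $(Y,\Delta_Y)$ be the total spaces of two complex log Fano fibration germs. If $f\colon X\to Y$ is finite surjective and $K_X+\Delta_X=f^*(K_Y+\Delta_Y)$, then
\[\WW(X,\Delta_X)=\deg(f)\cdot\WW(Y,\Delta_Y).\]
\end{theorem}

When the fibrations are identity maps, this is \eqref{eq:classical}. When the bases are points, it says that the H-invariant \cite{HL24} of a log Fano pair is unchanged by finite crepant covers. That invariant vanishes exactly for K-semistable pairs, so we recover \cite[Theorem~1.2(1)]{LZ22}.

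\subsection*{Sketch of the proof}

Let $Z\to Y$ be the Galois closure of $f$, with group $G$. Passing to $Z$ was suggested in \cite{Zhu23}. The obstacle, noted in \cite{Liu26}, is that $\Delta_Z$ is not effective, so that Li's functional on $Z$ need not have an invariant minimizer. We therefore change the minimization problem. Li's problem asks for the least multiplicity of a filtration $\fc_\bu$ with $1\notin\cJ(Z,\Delta_Z,\fc_\bu)$. We require instead that the \emph{trace} of this multiplier ideal lie in $I$. The trace plays a related role in the transformation rule for the $F$-signature \cite{CST18}.

The new condition is unaffected by enlarging the cover, and it is $G$-invariant. By the summation formula for multiplier ideals, it also passes to the midpoint of two filtrations, whatever the signs of the coefficients of $\Delta_Z$ (Proposition~\ref{prop:mid-J}). Midpoints and this use of the summation formula come from \cite{XZ21}.

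Next we prove a uniform version of the convexity of multiplicities of \cite{XZ21,BLQ24} (Proposition~\ref{prop:mid-e}). It implies that a nearly minimizing filtration is close to each of its conjugates. The intersection of the conjugates is then invariant and still nearly minimizing, and it descends to $Y$. The outcome is Theorem~\ref{thm:descent}, which treats all boundaries and all exponents at once and implies Theorem~\ref{thm:main}.

For Theorem~\ref{thm:fibration}, we express $\WW(X,\Delta)$ as a limit of rescaled normalized volumes of cones over $X\times\PP^N$. These cones were related to K\"ahler--Ricci solitons by Apostolov, Lahdili and Legendre \cite{ALL24}.

\section{Preliminaries}

Until Section~\ref{sec:fibration}, we fix a normal singularity $y\in Y=\Spec(R)$ of dimension $n$. A \emph{cover} of $Y$ is a finite surjective morphism $X=\Spec(S)\to Y$ with $S$ a normal domain; the identity is allowed. The ring $S$ is semi-local, and by going-down its localizations at maximal ideals define normal singularities of dimension $n$. We write $K(X)$ for the function field. Unless stated otherwise, lengths $\ell$ and multiplicities $e$ are taken over $R$. The unit ideal has multiplicity $0$, and $0\in\NN$.

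A \emph{sub-pair} $(X,\Delta)$ consists of such an $X$ and an $\RR$-divisor $\Delta$ with $K_X+\Delta$ $\RR$-Cartier. A \emph{divisorial valuation} over $X$ is a positive multiple $v$ of $\ord_E$, for a prime divisor $E$ over $X$. Its log discrepancy is denoted by $A_{X,\Delta}(v)$. We call $(X,\Delta)$ klt if $\Delta\geq0$ and all these numbers are positive.

\subsection{Multiplier ideals}

Let $\fd=\prod\fa_i^{c_i}$ be a finite formal product of nonzero ideals of $S$ with real exponents $c_i\geq0$, and put $v(\fd)=\sum c_iv(\fa_i)$. The multiplier ideal is
\[\cJ(X,\Delta,\fd)\coloneqq\{s\in K(X)\mid v(s)+A_{X,\Delta}(v)>v(\fd)\text{ for all divisorial }v\text{ over }X\}.\]
We omit $\fd$ when it is trivial. Take a projective log resolution $\pi\colon W\to X$ of these data \cite{Tem18}, and write
\begin{equation}\label{eq:Gamma}
\fa_i\cO_W=\cO_W(-D_i),\qquad K_W+\Gamma=\pi^*(K_X+\Delta)+\sum c_iD_i.
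\end{equation}
Then
\begin{equation}\label{eq:vanishing}
H^0(W,\cO_W(-\lfloor\Gamma\rfloor))=\cJ(X,\Delta,\fd),\qquad H^1(W,\cO_W(-\lfloor\Gamma\rfloor))=0.
\end{equation}
The first equality holds because $(W,\{\Gamma\})$ is klt. It shows that $\cJ(X,\Delta,\fd)$ is a finite $S$-module whose formation commutes with localization. The second is relative Kawamata--Viehweg vanishing, since $-\lfloor\Gamma\rfloor-(K_W+\{\Gamma\})=-(K_W+\Gamma)$ is $\pi$-nef and $\pi$ is birational. For $\QQ$-schemes this is \cite[Theorem~A]{Mur25}, and the usual perturbation reduces real coefficients to rational ones.

Let $h\colon X'=\Spec(S')\to X$ be a finite surjective morphism of covers of $Y$, and set $\Delta'=h^*\Delta-\Ram_h$, so that $K_{X'}+\Delta'=h^*(K_X+\Delta)$. Restriction maps the divisorial valuations over $X'$ onto those over $X$, and the Hurwitz formula gives
\begin{equation}\label{eq:hurwitz}
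A_{X',\Delta'}(w)=A_{X,\Delta}(w|_{K(X)});
\end{equation}
see \cite[2.42]{Kol13}. The following consequence is well known (cf.~\cite{BST15}).

\begin{lemma}\label{lem:trace}
For every nonzero ideal $\fa\subset S$ and every $c\geq0$,
\[\Tr_h\cJ(X',\Delta',(\fa S')^c)=\cJ(X,\Delta,\fa^c).\]
\end{lemma}

\begin{proof}
Call the two multiplier ideals $J'$ and $J$, and let $J''$ be the corresponding one on the Galois closure of $h$. By \eqref{eq:hurwitz}, $J'=J''\cap K(X')$ and $J=J''\cap K(X)$. The module $J''$ is stable under the Galois group, and a trace is a sum of conjugates. Hence $\Tr_hJ'\subset J$. Conversely, $s=\Tr_h(s/\deg(h))$ for $s\in J\subset J'$.
\end{proof}

\subsection{Filtrations}

A \emph{filtration} on $X$ is a decreasing sequence $\fa_\bu=(\fa_m)_{m\in\NN}$ of ideals of finite colength in $S$ with $\fa_0=S$ and $\fa_i\fa_j\subset\fa_{i+j}$. Inclusions, finite intersections and extensions of filtrations are taken termwise. By a theorem of Cutkosky \cite{Cut14}, valid in analytically unramified local rings and applied here at each maximal ideal, the following limits exist and agree:
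\begin{equation}\label{eq:vol-mult}
e(\fa_\bu)\coloneqq\lim_{m\to\infty}\frac{n!\,\ell(S/\fa_m)}{m^n}=\lim_{m\to\infty}\frac{e(\fa_m)}{m^n}.
\end{equation}
For $h$ as above, $S'$ is an $S$-module of rank $\deg(h)$, so
\begin{equation}\label{eq:e-pullback}
e(\fa_m S')=\deg(h)\, e(\fa_m),\qquad e(\fa_\bu S')=\deg(h)\, e(\fa_\bu).
\end{equation}
We put $\cJ(X,\Delta,\fa_\bu^c)\coloneqq\bigcup_{m\geq1}\cJ(X,\Delta,\fa_m^{c/m})$, and omit $c$ when $c=1$. The union is directed by divisibility. Lemma~\ref{lem:trace} therefore holds for filtrations as well.

\subsection{Normalized volumes}

\begin{definition}\label{def:hvol}
Let $(X,\Delta)$ be a sub-pair, $x\in X$ a closed point, and $I\subset\cJ(X,\Delta)$ a submodule of finite colength. After localizing at $x$, we define
\[\hvol(x,X,\Delta;I)\coloneqq\inf\{c^ne(\fa)\mid\cJ(X,\Delta,\fa^c)\subset I\}.\]
Here $c\geq0$, the ideal $\fa\subset\cO_{X,x}$ has finite colength, and $e(\fa)$ is computed over $\cO_{X,x}$.
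\end{definition}

For fixed $\fa$, the least admissible $c$ is the multiplier ideal analogue of an $F$-threshold; see \cite{HMTW08}. If $X$ is local and $(X,\Delta)$ is klt, then $\cJ(X,\Delta)=S$ and
\[\hvol(x,X,\Delta;\fm_x)=\inf_{\sqrt{\fa}=\fm_x}\lct(X,\Delta;\fa)^n\,e(\fa).\]
We denote this number by $\hvol(x,X,\Delta)$. At closed points of complex varieties, it equals Li's invariant $\inf_vA_{X,\Delta}(v)^n\vol(v)$ by \cite[Theorem~27]{Liu18}.

\begin{remark}
The number $\hvol(x,X,\Delta;I)$ is finite. Indeed, assume that $X$ is local. By \eqref{eq:vanishing}, $\bigoplus_k\cJ(X,\Delta,\fm_x^k)$ is a finite module over the Rees algebra of $\fm_x$, so $\cJ(X,\Delta,\fm_x^k)\subset I$ for $k\gg0$.

At a closed point of a complex variety it is also positive as soon as $I\neq\cJ(X,\Delta)$, although we shall not use this. Pick $s\in\cJ(X,\Delta)\setminus I$ and a log resolution $W$ of $\Delta$, $s$ and $\fm_x$. There is $\epsilon>0$ with $v(s)+A_{X,\Delta}(v)\geq\epsilon A_W(v)$ for all divisorial $v$. If $\cJ(X,\Delta,\fa^c)\subset I$, then some $v$ centered at $x$ satisfies $c\,v(\fa)\geq\epsilon A_W(v)$. Izumi's inequality gives a constant $C$, independent of $v$, with $v\leq CA_W(v)\ord_{\fm_x}$ on $S$; see \cite[Section~3]{Li18}. Hence $c^ne(\fa)\geq(c\ord_{\fm_x}\fa)^n\geq(\epsilon/C)^n$.
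\end{remark}

\begin{lemma}\label{lem:three}
For a sub-pair $(X,\Delta)$ and a submodule $I\subset\cJ(X,\Delta)$ of finite colength, the following numbers are equal:
\begin{enumerate}[(i)]
\item $\sum_x[\kappa(x):\kappa(y)]\cdot\hvol(x,X,\Delta;I)$, summed over the closed points of $X$;
\item the infimum of $c^ne(\fb)$ over $c\geq 0$ and ideals $\fb\subset S$ of finite colength with $\cJ(X,\Delta,\fb^c)\subset I$;
\item the infimum of $e(\fb_\bu)$ over filtrations with $\cJ(X,\Delta,\fb_\bu)\subset I$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(\fb,c)$ is admissible in (ii), then the filtration $\fb_m=\fb^{\lceil cm\rceil}$ is admissible in (iii) and has multiplicity $c^ne(\fb)$. If $\fb_\bu$ is admissible in (iii), then each $(\fb_m,1/m)$ is admissible in (ii). By \eqref{eq:vol-mult}, the numbers (ii) and (iii) agree. The same argument applies to each $\cO_{X,x}$.

A filtration on $X$ amounts to an independent choice of a filtration at each closed point. The condition in (iii) is local, and lengths over $R$ are $[\kappa(x):\kappa(y)]$ times lengths over $\cO_{X,x}$. So (iii) equals (i).
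\end{proof}

A filtration that attains the infimum in (iii) is called a \emph{minimizer} for $I$.

\section{Midpoints of filtrations}

Let $\fa_\bu$ and $\fb_\bu$ be filtrations on a cover $X=\Spec(S)$. Their \emph{midpoint} is the filtration
\[(\fa*\fb)_m\coloneqq\sum_{i+j\geq 2m}\fa_i\cap\fb_j=\sum_{i=0}^{2m}\fa_i\cap\fb_{2m-i};\]
see \cite{XZ21,BLQ24}. We bound its multiplier ideals and its multiplicity from above.

\subsection{Multiplier ideals of midpoints}

The next lemma is the summation formula of Musta\c{t}\u{a} \cite{Mus02} and Takagi \cite{Tak06}. Since we need it for sub-pairs on excellent schemes, we include a proof, following the method of Jow and Miller \cite{JM08}.

\begin{lemma}\label{lem:summation}
Let $(X,\Delta)$ be a sub-pair, $\fd$ a formal product of ideals, $\fc_0,\dots,\fc_r$ nonzero ideals, and $c>0$. Then
\[\cJ\big(X,\Delta,\fd\cdot(\fc_0+\dots+\fc_r)^c\big)=\sum_{\substack{c_0+\dots+c_r=c\\ c_i\geq0}}\cJ(X,\Delta,\fd\cdot\fc_0^{c_0}\cdots\fc_r^{c_r}).\]
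\end{lemma}

\begin{proof}
As $\fd$ is arbitrary, induction reduces us to $r=1$. On a log resolution $W$ of all the data, write $(\fc_0+\fc_1)\cO_W=\cO_W(-F)$ and $\fc_i\cO_W=\cO_W(-F-F_i)$. The divisors $F_0$ and $F_1$ are effective and disjoint. Let $\Gamma$ be the divisor \eqref{eq:Gamma} for $\fd\cdot(\fc_0+\fc_1)^c$. For $t\in[0,c]$, put
\[\cL(t)\coloneqq\cO_W(-\lfloor\Gamma+tF_0+(c-t)F_1\rfloor)\ \subset\ \cL\coloneqq\cO_W(-\lfloor\Gamma\rfloor).\]
By \eqref{eq:vanishing}, $H^0(\cL(t))=\cJ(X,\Delta,\fd\cdot\fc_0^t\fc_1^{c-t})$ and $H^1(\cL(t))=0$.

Choose $0=t_0<\dots<t_k=c$ such that $\cL(t)$ is a fixed sheaf $\cM_i$ for $t\in(t_{i-1},t_i)$. The floor function is right continuous, so
\begin{align*}
&\cL=\cM_1\supset\dots\supset\cM_k,&&\cL(t_i)=\cM_{i+1}&&\text{on }W\setminus F_1,\\
&\cM_1\subset\dots\subset\cM_k=\cL,&&\cL(t_i)=\cM_{i}&&\text{on }W\setminus F_0,
\end{align*}
where $0<i<k$. These two open sets cover $W$. Consider the sequence
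\[0\longrightarrow\bigoplus_{i=1}^{k-1}\cL(t_i)\longrightarrow\bigoplus_{i=1}^k\cM_i\longrightarrow\cL\longrightarrow0.\]
The first map sends $(u_i)$ to $(u_i-u_{i-1})$, with $u_0=u_k=0$, and the second is the sum. The first is injective and the second is surjective. If local sections $s_i$ of $\cM_i$ have sum zero, then $u_i=s_1+\dots+s_i=-(s_{i+1}+\dots+s_k)$ lies in $\cL(t_i)$ on each of the two open sets. So the sequence is exact. Taking global sections gives $H^0(\cL)=\sum_i H^0(\cM_i)$, which proves the lemma.
\end{proof}

\begin{proposition}\label{prop:mid-J}
For every sub-pair $(X,\Delta)$ and every $c>0$,
\[\cJ(X,\Delta,(\fa*\fb)_\bu^c)\subset\cJ(X,\Delta,\fa_\bu^c)+\cJ(X,\Delta,\fb_\bu^c).\]
\end{proposition}

\begin{proof}
Fix $m\geq1$. By Lemma~\ref{lem:summation}, $\cJ(X,\Delta,(\fa*\fb)_m^{c/m})$ is a sum of modules $\cJ(X,\Delta,\fd)$ with
\[\fd=\prod_{i=0}^{2m}(\fa_i\cap\fb_{2m-i})^{c_i},\qquad\sum_ic_i=\frac cm.\]
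The numbers $\sum ic_i$ and $\sum(2m-i)c_i$ add up to $2c$, so one of them is at least $c$. Suppose that the first one is, and let $N=(2m)!$. For $1\leq i\leq 2m$ we have $\fa_i^{N/i}\subset\fa_N$. Hence every divisorial valuation $v$ over $X$ satisfies
\[v(\fd)\geq\sum_ic_i\,v(\fa_i)\geq\sum_i\frac{ic_i}{N}\,v(\fa_N)\geq\frac cN\,v(\fa_N).\]
Thus $\cJ(X,\Delta,\fd)\subset\cJ(X,\Delta,\fa_\bu^c)$. In the other case, $\cJ(X,\Delta,\fd)\subset\cJ(X,\Delta,\fb_\bu^c)$ by symmetry.
\end{proof}

\subsection{Multiplicities of midpoints}

The difference $2e(\fa_\bu\cap\fb_\bu)-e(\fa_\bu)-e(\fb_\bu)$ is the Darvas distance between the two filtrations, studied in \cite{Qi24}. The following inequality shows that the multiplicity is uniformly convex for this distance.

\begin{proposition}\label{prop:mid-e}
We have
\[e((\fa*\fb)_\bu)^2\leq e(\fa_\bu\cap\fb_\bu)\cdot\big(e(\fa_\bu)+e(\fb_\bu)-e(\fa_\bu\cap\fb_\bu)\big).\]
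In particular, if $e(\fa_\bu)=e(\fb_\bu)=E$ and $e((\fa*\fb)_\bu)\geq V\geq0$, then
\begin{equation}\label{eq:close}
e(\fa_\bu\cap\fb_\bu)\leq E+\sqrt{E^2-V^2}.
\end{equation}
\end{proposition}

\begin{proof}
For $(i,j)\in\NN^2$, set
\[\mu_{ij}\coloneqq\ell\left(\frac{\fa_i\cap\fb_j}{(\fa_{i+1}\cap\fb_j)+(\fa_i\cap\fb_{j+1})}\right).\]
Let $U\subset\NN^2$ have finite complement and satisfy $U+\NN^2=U$. We claim that the ideal $\fd_U\coloneqq\sum_{(i,j)\in U}\fa_i\cap\fb_j$ satisfies
\begin{equation}\label{eq:count}
\ell(S/\fd_U)=\sum_{(i,j)\notin U}\mu_{ij}.
\end{equation}
This is clear for $U=\NN^2$. Otherwise, let $(i,j)$ be a maximal element of the complement. By induction, \eqref{eq:count} holds for $U\cup\{(i,j)\}$, so it suffices to show that
\[\fa_i\cap\fb_j\cap\fd_U=(\fa_{i+1}\cap\fb_j)+(\fa_i\cap\fb_{j+1}).\]
The inclusion $\supset$ holds because $(i+1,j)$ and $(i,j+1)$ lie in $U$. Every $(k,l)\in U$ has $k>i$ or $l>j$, so $\fd_U\subset\fa_{i+1}+\fb_{j+1}$. Write an element $s$ of the left side as $a+b$ with $a\in\fa_{i+1}$ and $b\in\fb_{j+1}$. Then $a=s-b\in\fb_j$ and $b=s-a\in\fa_i$. This proves the claim.

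For a function $\phi\colon\NN^2\to\NN$ and $0<q<1$, put
\[N_\phi(m)\coloneqq\sum_{\phi(i,j)<m}\mu_{ij},\qquad Z_\phi(q)\coloneqq\sum_{i,j}\mu_{ij}\,q^{\phi(i,j)}=(1-q)\sum_{m\geq0}N_\phi(m+1)q^m.\]
We use the functions $\min$, $\max$ and $\operatorname{mid}(i,j)=\lfloor(i+j)/2\rfloor$. From \eqref{eq:count} we get
\begin{align*}
N_{\operatorname{mid}}(m)&=\ell(S/(\fa*\fb)_m),\\
N_{\max}(m)&=\ell(S/(\fa_m+\fb_m))=\ell(S/\fa_m)+\ell(S/\fb_m)-\ell(S/(\fa_m\cap\fb_m)),\\
N_{\min}(m)&\leq\ell(S/(\fa_m\cap\fb_m)).
\end{align*}
For the last line, take $U=\{\min\geq m\}\cup\{\max\geq k\}$ and let $k\to\infty$.

If a sequence satisfies $n!\,N(m)/m^n\to\alpha$, then $(1-q)^{n+1}\sum_mN(m+1)q^m\to\alpha$ as $q\to1^-$. Therefore, as $q\to1^-$,
\begin{align*}
\lim\,(1-q)^nZ_{\operatorname{mid}}(q)&=e((\fa*\fb)_\bu),\\
\lim\,(1-q)^nZ_{\max}(q)&=e(\fa_\bu)+e(\fb_\bu)-e(\fa_\bu\cap\fb_\bu),\\
\limsup\,(1-q)^nZ_{\min}(q)&\leq e(\fa_\bu\cap\fb_\bu).
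\end{align*}
Since $2\operatorname{mid}\geq\min+\max-1$, the Cauchy--Schwarz inequality gives
\[Z_{\operatorname{mid}}(q)^2\leq q^{-1}Z_{\min}(q)\,Z_{\max}(q).\]
Multiplying by $(1-q)^{2n}$ and letting $q\to1^-$ proves the first assertion. Under the assumptions of the second, it reads $V^2\leq E^2-(e(\fa_\bu\cap\fb_\bu)-E)^2$.
\end{proof}

\section{Descent of filtrations under finite morphisms}

This section shows that a filtration on a cover can be replaced by one from the base, with no increase in the multiplicity or in the traces of the multiplier ideals. Given a sub-pair $(Y,\Delta_Y)$, we write $\Delta_X$ and $\Delta_Z$ for the crepant pull-backs of $\Delta_Y$ to covers $X$ and $Z$.

\begin{theorem}\label{thm:descent}
Let $f\colon X=\Spec(S)\to Y$ be a cover and let $\fb_\bu$ be a filtration on $X$. There is a filtration $\fa_\bu$ on $Y$ with the following properties.
\begin{enumerate}[(a)]
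\item For every sub-pair $(Y,\Delta_Y)$ and every $c>0$,
\[\cJ(Y,\Delta_Y,\fa_\bu^c)\subset\Tr_f\cJ(X,\Delta_X,\fb_\bu^c).\]
\item $\deg(f)\cdot e(\fa_\bu)\leq e(\fb_\bu)$.
\item If equality holds in \textup{(b)}, then $\fa_\bu S\subset\fb_\bu$.
\end{enumerate}
\end{theorem}

We first treat invariant filtrations on Galois covers.

\begin{lemma}\label{lem:invariant}
Let $Z=\Spec(T)\to Y$ be a Galois cover with group $G$, and let $\fc_\bu$ be a $G$-invariant filtration on $Z$. Then $\fa_m\coloneqq\fc_m\cap R$ defines a filtration on $Y$ with $|G|\cdot e(\fa_\bu)=e(\fc_\bu)$.
\end{lemma}

\begin{proof}
Clearly $\fa_\bu$ is a filtration and $\fa_\bu T\subset\fc_\bu$. So $|G|\,e(\fa_\bu)\geq e(\fc_\bu)$ by \eqref{eq:e-pullback}.

Put $d=|G|$ and $N=d!$. An element $u\in\fc_m$ is a root of
\[\prod_{g\in G}(z-gu)=z^d+a_1z^{d-1}+\dots+a_d,\qquad a_i\in\fc_{im}\cap T^G=\fa_{im}.\]
Let $w$ be a valuation that is nonnegative on $T$. The equation forces $i\,w(u)\geq w(a_i)$ for some $i$. As $a_i^{N/i}\in\fa_{Nm}$, we get $N\,w(u)\geq w(\fa_{Nm}T)$. By the valuative criterion, $\fc_m^N$ lies in the integral closure of $\fa_{Nm}T$. Hence
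\[d\cdot e(\fa_{Nm})=e(\fa_{Nm}T)\leq N^ne(\fc_m).\]
Divide by $(Nm)^n$ and apply \eqref{eq:vol-mult}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Let $Z=\Spec(T)$ be the normalization of $Y$ in a Galois closure of $K(X)/K(Y)$, with group $G$. Write $h\colon Z\to X$ for the induced morphism and $p=f\circ h$. Let $\cC$ be the set of filtrations $\fc_\bu$ on $Z$ such that
\[\Tr_p\cJ(Z,\Delta_Z,\fc_\bu^c)\subset\Tr_f\cJ(X,\Delta_X,\fb_\bu^c)\]
for all sub-pairs $(Y,\Delta_Y)$ and all $c>0$. This set has four properties.
\begin{itemize}
\item It contains $\fb_\bu T$, by Lemma~\ref{lem:trace} applied to $h$.
\item It is stable under $G$, since $\Delta_Z$ and $\Tr_p$ are $G$-invariant.
\item It is closed under midpoints, by Proposition~\ref{prop:mid-J}.
\item Any filtration contained in a member of $\cC$ is a member of $\cC$.
\end{itemize}

Put $V\coloneqq\inf_{\fc_\bu\in\cC}e(\fc_\bu)$. Let $\fc_\bu\in\cC$ have multiplicity $E$. For each $g\in G$, the midpoint of $\fc_\bu$ and $g\fc_\bu$ lies in $\cC$. So \eqref{eq:close} gives
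\[e(\fc_\bu\cap g\fc_\bu)-E\leq\sqrt{E^2-V^2}.\]
The filtration $\fc'_\bu\coloneqq\bigcap_{g\in G}g\fc_\bu$ is $G$-invariant and belongs to $\cC$. The module $\fc_m/\fc'_m$ embeds in $\bigoplus_{g}\fc_m/(\fc_m\cap g\fc_m)$. Comparing lengths, we obtain
\begin{equation}\label{eq:symmetrize}
e(\fc'_\bu)\leq E+|G|\sqrt{E^2-V^2}.
\end{equation}

We now choose $\fc_\bu$. If $V<e(\fb_\bu T)$, we take $E$ so close to $V$ that \eqref{eq:symmetrize} gives $e(\fc'_\bu)<e(\fb_\bu T)$. If $V=e(\fb_\bu T)$, we take $\fc_\bu=\fb_\bu T$, and \eqref{eq:symmetrize} gives $e(\fc'_\bu)\leq e(\fb_\bu T)$. In both cases, set $\fa_m\coloneqq\fc'_m\cap R$.

Since $\fa_\bu T\subset\fc'_\bu$, we have $\fa_\bu T\in\cC$. By Lemma~\ref{lem:trace} applied to $p$, this is (a). Lemma~\ref{lem:invariant} and \eqref{eq:e-pullback} give
\[|G|\cdot e(\fa_\bu)=e(\fc'_\bu)\leq e(\fb_\bu T)=\deg(h)\cdot e(\fb_\bu),\]
which is (b). Equality can occur only in the second case. There $\fa_m\subset\fb_mT\cap S$, and $\fb_mT\cap S=\fb_m$ because $\deg(h)^{-1}\Tr_h$ is an $S$-linear retraction of $T$ onto $S$. This proves (c).
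\end{proof}

\section{Finite degree formula}

We now deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:klt}, and then discuss minimizers and examples. We keep the notation $X=\Spec(S)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $k$ with $\fm_y^k\cJ(Y,\Delta_Y)\subset I$. Lemma~\ref{lem:trace} shows that $\fm_y^k\cJ(X,\Delta_X)\subset f^!I$, so $f^!I$ has finite colength. An $S$-submodule of $\cJ(X,\Delta_X)$ lies in $f^!I$ exactly when its trace lies in $I$. By Lemma~\ref{lem:three}, we must therefore prove that $V_X=\deg(f)\,V_Y$, where
\begin{align*}
V_X&\coloneqq\inf\{e(\fb_\bu)\mid\Tr_f\cJ(X,\Delta_X,\fb_\bu)\subset I\},\\
V_Y&\coloneqq\inf\{e(\fa_\bu)\mid\cJ(Y,\Delta_Y,\fa_\bu)\subset I\}.
\end{align*}
If $\fa_\bu$ is admissible for $V_Y$, then $\fa_\bu S$ is admissible for $V_X$ by Lemma~\ref{lem:trace}. So \eqref{eq:e-pullback} gives $V_X\leq\deg(f)\,V_Y$. If $\fb_\bu$ is admissible for $V_X$, then the filtration $\fa_\bu$ of Theorem~\ref{thm:descent} is admissible for $V_Y$, and
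\begin{equation}\label{eq:chain}
\deg(f)\,V_Y\leq\deg(f)\,e(\fa_\bu)\leq e(\fb_\bu).
\end{equation}
Taking the infimum over $\fb_\bu$ gives $\deg(f)\,V_Y\leq V_X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:klt}]
Here $\cJ(Y,\Delta_Y)=R$, and we take $I=\fm_y$. Part (a) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:three}.

For (b), note that $S$ is semi-local, so $\Ram_f=\operatorname{div}(\sigma)$ for some $\sigma\in S$. Then $\cJ(X,\Delta_X,\fb^c)=\sigma^{-1}\cJ(X,f^*\Delta_Y,\fb^c)$. The trace pairing identifies $\sigma^{-1}S$ with $\Hom_R(S,R)$: this holds in codimension one by the formula for the different, and both modules are reflexive. Since $S$ is free over $R$, we have $\Hom_R(S,\fm_y)=\fm_y\Hom_R(S,R)$. Hence an $S$-submodule of $K(X)$ has trace in $\fm_y$ if and only if it lies in $\sigma^{-1}\fm_yS$.

For (c), the pair $(X,\Delta_X)$ is klt by \eqref{eq:hurwitz}, so $\cJ(X,\Delta_X)=S$. It suffices to show that $f^!\fm_y$ is the Jacobson radical of $S$. Let $T\supset S$ be the ring of the Galois closure, and let $\iota_1,\dots,\iota_d\colon S\to T$ be the $R$-embeddings. For a maximal ideal $\fq\subset T$, each $\iota_j^{-1}(\fq)$ is maximal in $S$. So the trace of an element of the radical lies in $\fq\cap R=\fm_y$.

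Conversely, suppose that $s\in S$ lies outside a maximal ideal $\fn$. Some multiple $s'$ of $s$ is $1$ modulo $\fn$ and $0$ modulo the other maximal ideals. Choose $\fq$ over $\fn$. Modulo $\fq$, the trace of $s'$ is the number of indices $j$ with $\iota_j^{-1}(\fq)=\fn$. This is a positive integer, hence a unit. Thus $s\notin f^!\fm_y$.
\end{proof}

Call two filtrations \emph{equivalent} if both have the same multiplicity as their intersection.

\begin{proposition}\label{prop:minimizer}
In the setting of Theorem~\ref{thm:main}, any two minimizers for $I$ are equivalent, and so are any two minimizers for $f^!I$. If $\fa_\bu$ is a minimizer for $I$, then $\fa_\bu S$ is a minimizer for $f^!I$. Every minimizer for $f^!I$ contains, and is equivalent to, one of this form.
\end{proposition}

\begin{proof}
The midpoint of two minimizers is admissible by Proposition~\ref{prop:mid-J}. So \eqref{eq:close} applies with $E=V$ and shows that they are equivalent. The second assertion follows from $V_X=\deg(f)\,V_Y$. If $\fb_\bu$ is a minimizer for $f^!I$, then both inequalities in \eqref{eq:chain} are equalities, and Theorem~\ref{thm:descent}(c) gives the last assertion.
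\end{proof}

\begin{example}\label{ex:no-go}
The submodule $f^!I$ cannot be left out of the statement. For $k\geq2$, consider
\[f_k\colon\bA^2\longrightarrow\bA^2,\qquad(u,z)\longmapsto(u,\ z^k-kuz),\]
localized at the origin, with $\Delta_Y=0$. This morphism is finite of degree $k$, and the origin is its only point over the origin. Its ramification divisor is $H=\{u'=0\}$, where $u'=u-z^{k-1}$. In the coordinates $(u',z)$, the sub-klt singularity $0\in(X,\Delta_X)=(\bA^2,-H)$ does not depend on $k$. An invariant of sub-klt singularities that extends $\hvol$ and satisfies \eqref{eq:classical} would have to take the value $4k$ on it for every $k\geq2$, which is impossible. In Theorem~\ref{thm:main}, the dependence on $k$ is carried by $f_k^!\fm_y=(u')^{-1}\cdot(u,z^k)$.
\end{example}

\section{Weighted volumes of log Fano fibrations}\label{sec:fibration}

In this section we work over $\CC$. Let $B$ be the spectrum of the local ring of a normal variety at a closed point $o$; we allow $B=\Spec(\CC)$. A \emph{log Fano fibration germ} consists of a projective morphism $\pi\colon X\to B$ with $\pi_*\cO_X=\cO_B$ and a klt pair $(X,\Delta)$ with rational coefficients such that $L\coloneqq-(K_X+\Delta)$ is ample. Put $n=\dim X$. Fix an integer $r>0$ such that $rL$ is Cartier and globally generated, and write $R_k=H^0(X,kL)$ for $k\in r\NN$.

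Let $v$ be a real valuation of $\CC(X)$ centered in $\pi^{-1}(o)$ with $A(v)\coloneqq A_{X,\Delta}(v)<\infty$. The trivial valuation is allowed when $B$ is a point. Set
\[h_v(k,\lambda)\coloneqq\dim_\CC R_k/\{s\in R_k\mid v(s)\geq\lambda\}.\]
By \cite[Proposition~4.1]{SZ24} and \cite{HMQWZ26}, there is a locally finite measure $\DHm_v$ on $[0,\infty)$ such that
\begin{equation}\label{eq:DH}
\lim_{k\to\infty}k^{-n}h_v(k,kt)=V_v(t)\coloneqq\DHm_v([0,t])
\end{equation}
at every $t>0$ where $V_v$ is continuous. The \emph{weighted volume} is
\[\WW(X,\Delta)\coloneqq\inf_v\WW(v),\qquad\WW(v)\coloneqq\int\exp(A(v)-t)\,d\DHm_v(t).\]
The normalization in \cite{HMQWZ26} differs by a factor $n!$, which does not affect Theorem~\ref{thm:fibration}. If $X=B$, then $\WW(X,\Delta)=n^{-n}\exp(n)\,\hvol(o,X,\Delta)$.

For $N\geq1$, put $M=n+N+1$ and $P_k=H^0(\PP^N,\cO(k(N+1)))$. Consider the anticanonical cone over $X\times\PP^N$,
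\[C_N\coloneqq\Spec\bigoplus_{k\in r\NN}R_k\otimes P_k.\]
It has dimension $M$. Its vertex $o_N$ is the homogeneous maximal ideal, and $\Delta_N$ denotes the cone over $\Delta\times\PP^N$. The total space $\widetilde C_N$ of the line bundle $r(K_{X\times\PP^N}+\Delta\times\PP^N)$ maps to $C_N$ by contracting the zero section $E$ onto $B$. The crepant pull-back of $\Delta_N$ to $\widetilde C_N$ is the sum of the pull-back of $\Delta$ and $(1-1/r)E$; compare \cite[Section~3.1]{Kol13}. In particular, $o_N\in(C_N,\Delta_N)$ is a klt singularity.

\begin{proposition}\label{prop:limit}
Let $\gamma_N\coloneqq (M-1)!\,(N+1)^N/(r\,N!)$. Then
\[\WW(X,\Delta)=\lim_{N\to\infty}\gamma_N^{-1}\cdot\hvol(o_N,C_N,\Delta_N).\]
\end{proposition}

\begin{proof}
For a valuation $v$ centered in $\pi^{-1}(o)$ and $\tau>0$, define a valuation centered at $o_N$ by
\[w_{v,\tau}\Big(\sum_{k,\alpha}s_{k,\alpha}\otimes z^\alpha\Big)\coloneqq\min_{k,\alpha}\{v(s_{k,\alpha})+\tau k\},\]
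where $z^\alpha$ runs over the monomial basis of $P_k$. Locally, $\widetilde C_N$ is $X\times\bA^N\times\bA^1$. There $w_{v,\tau}$ is the Gauss extension of $v$ with weight $0$ on the coordinates of $\bA^N$ and weight $r\tau$ on the equation of $E$. As $E$ has log discrepancy $1/r$, we get
\begin{equation}\label{eq:A-cone}
A_{C_N,\Delta_N}(w_{v,\tau})=A(v)+\tau.
\end{equation}

Assume that $A(v)<\infty$. The ideal $\{w_{v,\tau}\geq m\}$ has colength
\[\sum_{k\in r\NN,\ k<m/\tau}h_v(k,m-\tau k)\dim P_k.\]
Multiplication by a section $s\in R_r$ with $v(s)=0$ shows that $h_v(k,\lambda)$ is nondecreasing in $k$. It is also nondecreasing in $\lambda$. So \eqref{eq:DH} bounds all the factors $h_v(k,m-\tau k)$ by a fixed multiple of $m^n$. Put $k=m\sigma$ and apply dominated convergence, and then substitute $t=\sigma^{-1}-\tau$ and use Fubini's theorem. This gives
\begin{equation}\label{eq:vol-cone}
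\vol(w_{v,\tau})=M\gamma_N\int_0^{1/\tau}\sigma^{M-1}V_v(\sigma^{-1}-\tau)\,d\sigma=\gamma_N\int\frac{d\DHm_v(t)}{(t+\tau)^M}.
\end{equation}
If $A(v)<M$ and $\tau=M-A(v)$, then by \eqref{eq:A-cone} and \eqref{eq:vol-cone} the normalized volume of $w_{v,\tau}$ is $\gamma_N\WW_M(v)$, where
\[\WW_M(v)\coloneqq\int\Big(1+\frac{t-A(v)}{M}\Big)^{-M}d\DHm_v(t)<\infty.\]

Li's functional at $o_N$ has a minimizing valuation $w$ \cite{Blu18}, unique up to scaling \cite{XZ21}. Normalize it to have log discrepancy $M$. By uniqueness, $w$ is invariant under $\CC^*\times\mathrm{SL}_{N+1}(\CC)$. Each $P_k$ is an irreducible representation, so the valuation ideals of $w$ have the form $\bigoplus_kF_k\otimes P_k$ with $F_k\subset R_k$. Hence $w(\sum s_{k,\alpha}\otimes z^\alpha)=\min w(s_{k,\alpha}\otimes z^\alpha)$, and $w(s\otimes z^\alpha)$ does not depend on the monomial $z^\alpha\in P_k$.

Let $v=w|_{\CC(X)}$, which is centered in $\pi^{-1}(o)$. For nonzero $s,s'\in R_k$ we have $w(s\otimes z^\alpha)-w(s'\otimes z^\alpha)=v(s)-v(s')$. So $w(s\otimes z^\alpha)-v(s)$ depends only on $k$. It is additive in $k$, hence equal to $\tau k$ for some $\tau$. Taking $s\in R_r$ with $v(s)=0$ shows that $\tau>0$. Thus $w=w_{v,\tau}$, and $A(v)+\tau=M$ by \eqref{eq:A-cone}. We conclude that
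\[\gamma_N^{-1}\cdot\hvol(o_N,C_N,\Delta_N)=\inf_{A(v)<M}\WW_M(v).\]

For fixed $v$, the integrand of $\WW_M(v)$ decreases to $\exp(A(v)-t)$ as $M\to\infty$. So $\WW_M(v)$ decreases to $\WW(v)$, and the infima decrease to $\WW(X,\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibration}]
Choose $r$ for $(Y,\Delta_Y)$. The same $r$ works for $(X,\Delta_X)$, so the constants $\gamma_N$ of the two germs agree. Pull-back of sections gives a finite surjective morphism of degree $\deg(f)$ from the cone over $X\times\PP^N$ to the cone over $Y\times\PP^N$. It respects the gradings, and $H^0(X,\cO_X)$ is local, so the vertex is the only point over the vertex.

The images of the zero sections have codimension at least two. Outside them, the morphism is a smooth base change of $f$, so it is crepant. By Corollary~\ref{cor:klt}(c), the normalized volumes of the two vertices differ by the factor $\deg(f)$. Divide by $\gamma_N$, let $N\to\infty$, and apply Proposition~\ref{prop:limit}.
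\end{proof}

\end{document}
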